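\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}

\title{\bf The optimal Cartan--Nochka constant for derived curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in the truncated Second Main Theorem for the $k$-th derived curve of an entire curve spanning an $n$-plane of $\PP^N(\C)$, for all $k<n\le N$. For decomposable hyperplanes in subgeneral position and $1\le k\le n-2$, we show that Nochka's factor $2$ drops to $3/2$, apart from one explicit obstruction. Both results are sharp and improve theorems of Chen and of Huynh--Xie.
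\end{abstract}

\noindent\textbf{\textit{Keywords:}} Second Main Theorem, derived curves, subgeneral position, defect relation

\noindent\textbf{\textit{Mathematics Subject Classification:}} 32H30, 32A22

\section{Introduction}

Let $f:\C\to\PP^N(\C)$ be an entire curve whose image spans $\PP^n(\C)$. Its osculating $k$-planes form the derived curve $F_k$. A basic problem of Weyl--Ahlfors theory is to find the least $\Gamma$ such that
\begin{equation}\label{smt}
(q-\Gamma)\,T_{F_k}(r)\le\sum_{i=1}^qN^{[(k+1)(n-k)]}_{F_k}(r,A_i)+S_{F_k}(r)
\end{equation}
for decomposable hyperplanes $A_1,\dots,A_q$ in general position. For $k=0$ the answer is $n+1$ when $N=n$, by Cartan~\cite{Ca}, and $2N-n+1$ in general, by Nochka~\cite{No}. For $N=n$ it is $\binom{n+1}{k+1}$, by Ahlfors~\cite{Ah} and, with truncation, by Fujimoto~\cite{Fu}. In the remaining cases Chen~\cite{Ch} and, with truncation, Huynh and Xie~\cite[Theorem~1.1]{HX} obtained the constant $2\binom{N+1}{k+1}-\binom{n+1}{k+1}$.

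Our first result gives the exact answer. Put
\[
\Delta_e=\binom{N+1-e}{N-k}-\binom{n+1-e}{n-k},\qquad
m_1=\Big\lfloor\frac{n+1}2\Big\rfloor,\qquad m_2=\Big\lceil\frac{n+1}2\Big\rceil .
\]

\begin{thm}\label{thm1}
Let $0\le k<n\le N$, and let $f:\C\to\PP^N(\C)$ be an entire curve spanning $\PP^n(\C)$. Let $A_1,\dots,A_q$ be decomposable hyperplanes of $\PP(\Lambda^{k+1}\C^{N+1})$ in general position, none of which contains $\PP(\Lambda^{k+1}\C^{n+1})$. Then \eqref{smt} holds with
\[
\Gamma=\binom{N+1}{k+1}+\max\Big\{\Delta_0-\Delta_1,\ \frac{\Delta_0-\Delta_{m_1}-\Delta_{m_2}}{n-k}\Big\}.
\]
For every triple $(k,n,N)$ there is an example whose total defect equals $\Gamma$.
\end{thm}

The earlier constant is $\binom{N+1}{k+1}+\Delta_0$, which is strictly larger whenever $k\ge1$ and $N>n$. For $(k,n,N)=(6,8,9)$, for instance, it is $204$, while $\Gamma=155$.

Huynh and Xie deduce their result from a theorem on subgeneral position: under hypothesis (a) below, \eqref{smt} holds with $\Gamma=2\fN-\fn$, where $\fn=\binom{n+1}{k+1}$. We improve this too. A decomposable hyperplane $A_i$ cuts out on the Grassmannian $G$ of $k$-planes of $\PP^n(\C)$ those planes which meet a certain subspace $\Pi_i$ of codimension $k+1$. For a point $p$ and a hyperplane $H$ of $\PP^n(\C)$, set
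\[
Q_p=\{i:p\in\Pi_i\},\qquad Q^H=\{i:\Pi_i\subset H\},\qquad
\sigma=\max_{p\notin H}\big(|Q_p|+|Q^H|\big).
\]

\begin{main}
Let $f:\C\to\PP^n(\C)$ be a linearly nondegenerate entire curve, let $1\le k\le n-2$, and let $A_1,\dots,A_q\subset\PP(\Lambda^{k+1}\C^{n+1})$ be decomposable hyperplanes.
\begin{itemize}
\item[\rm(a)] If $q\ge\fN$ and any $\fN$ of them have empty intersection, then \eqref{smt} holds with
\[
\Gamma=\max\Big\{\sigma,\ \frac{3\fN-\fn}2\Big\}\le2\fN-\fn .
\]
\item[\rm(b)] If every point of the Grassmannian $G$ lies on at most $\fm$ of them, then \eqref{smt} holds with $\Gamma=\max\{\sigma,3\fm/2\}$.
\end{itemize}
\end{main}

Every family admits a curve of total defect at least $\sigma$. So whenever $\sigma$ is the larger term, we get the best constant for that individual family. The second term in (a) is attained, for every $\fN\ge\fn$, by a family with $\sigma\le\fN$.

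For Zariski dense curves in a $d$-fold and divisors in $\fm$-subgeneral position, Ru and Wang~\cite{RW2} recently proved the untruncated defect bound $2\fm-d+1$. For derived curves, with $d=\dim G$, part (b) gives the smaller, optimal bound $2\fm-2d+n+1$ once $\fm\ge4d-2n-2$ (Corollary~\ref{grass}). We do not determine the best bound in terms of $\fm$ for smaller $\fm$.

Section~2 contains preliminaries, Sections~3 and~4 prove the two inequalities, and Section~5 gives applications and the extremal examples. The analytic tools are those of Fujimoto~\cite{Fu}, as in~\cite{HX}. Nochka's weights are replaced by an extremal flag. This is in the spirit of Kempf's destabilizing flag~\cite{Ke} and of Vojta's account~\cite{Vo} of Nochka's theorem; an extremal argument also underlies~\cite{RW2}. The splitting into rank and excess, with Edmonds' greedy increments~\cite{Ed}, appears in Ru and Wang's proof~\cite{RW1} of Nochka's theorem.

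\section{Preliminaries}

Throughout, $m=n+1$, $a=k+1$, $b=n-k$, $d=ab$, $V=\C^m$, $[l]=\{1,\dots,l\}$ and $Q=[q]$. From now on we work with vector subspaces, so that $\dim\Pi_i=b$ and $G$ consists of the $a$-dimensional subspaces of $V$.

\subsection{Nevanlinna theory of derived curves}

Let $\widetilde f=(f_0,\dots,f_n)$ be a reduced representation of a linearly nondegenerate curve in $\PP(V)$. Put $\widetilde F_k=\widetilde f\wedge\dots\wedge\widetilde f^{(k)}$ and let $\mathcal D_k$ be its zero divisor. Then $F_k=[\widetilde F_k]$ has order function
\[
T_{F_k}(r)=\int_0^{2\pi}\log\|\widetilde F_k(re^{i\theta})\|\frac{d\theta}{2\pi}-N(r,\mathcal D_k)+O(1).
\]
A subspace $E\subset V$ of codimension $c\ge1$ is the kernel of a decomposable form $\omega_E=l_1\wedge\dots\wedge l_c$. Let $W_E\not\equiv0$ be the Wronskian of $l_1\circ\widetilde f,\dots,l_c\circ\widetilde f$. The hyperplane $A_i$ is defined by $A_i^*=\omega_{\Pi_i}$, and $N^{[d]}_{F_k}(r,A_i)$ is the counting function of $(W_{\Pi_i})_0-\mathcal D_k$ with multiplicities truncated at $d$. The truncated defect is $\delta^{[d]}(A_i)=1-\limsup N^{[d]}_{F_k}(r,A_i)/T_{F_k}(r)$. It is at least the untruncated defect $\delta(A_i)$.

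The error term $S_{F_k}(r)$ is at most $O(\log T_{F_k}(r))+\epsilon\log r$ for each $\epsilon>0$, outside a set of finite measure, and is $O(1)$ for rational curves. Recall that $T_f=O(T_{F_k})$ outside such a set~\cite{Fu93}.

Let $h_1,\dots,h_c$ be linearly independent meromorphic functions with Wronskian $W$. By \cite[Lemma~4.2]{Fu}, each quotient $\det(h_j^{(i_l)})/W$ is a polynomial in the logarithmic derivatives of Wronskians of subfamilies and in their derivatives. If the $h_j$ are linear combinations of the $f_l/f_0$, the logarithmic derivative lemma therefore gives
\begin{equation}\label{ldl}
\int_0^{2\pi}\log^+\Big|\frac{\det(h_j^{(i_l)})}{W}(re^{i\theta})\Big|\,d\theta=S_{F_k}(r).
\end{equation}

\subsection{Grassmann algebra}

For $E\subset V$ of dimension $e$, put
\[
\mu_i(E)=\dim(E\cap\Pi_i)-(e-a)^+\ge0,\qquad\phi(E)=\sum_{i\in Q}\mu_i(E).
\]
Subsets of $[m]$ of equal size are partially ordered by comparing their increasing enumerations term by term. Let $\mathcal S$ be the set of $a$-subsets; its least element is $I_0=[a]$. For numbers $y_l$ and vectors $\bv_l$ we write $y_I=\sum_{l\in I}y_l$ and $\bv_I=\bigwedge_{l\in I}\bv_l$.

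Given a basis $\bv_l$ of $V$, Gaussian elimination shows that there is a least $J=J(E)$ with $\omega_E(\bv_J)\ne0$. It depends only on the complete flag $V_l=\langle\bv_1,\dots,\bv_l\rangle$. For $J_i=J(\Pi_i)$ we have
\begin{equation}\label{Ji}
|J_i\cap[l]|=\dim\big((V_l+\Pi_i)/\Pi_i\big)=\min(l,a)-\mu_i(V_l).
\end{equation}

\subsection{Lattices}

Let $K=\C((\zeta))$ and $\OO=\C[[\zeta]]$, and write $E_K=E\otimes K$, $E_\OO=E\otimes\OO$. The \emph{degree} of a vector over $K$ is its order of pole. A \emph{lattice} $L\subset V_K$ is the $\OO$-span of a basis $\be_1,\dots,\be_m$ of $V_K$. By the Smith normal form, $L=\bigoplus\OO\zeta^{-x_l}\mathbf f_l$ for a basis $\mathbf f_l$ of $V_\OO$ and integers $x_1\ge\dots\ge x_m$, the \emph{exponents} of $L$. Let $v(E)$ be the sum of the exponents of $L\cap E_K$, and put
\[
\tau=x_{I_0}=\max_{I\in\mathcal S}\deg\be_I,\qquad
u(E)=v(V)-v(E)=\max_I\deg\omega_E(\be_I),\qquad
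\lambda_i=\tau-u(\Pi_i)\ge0 .
\]
If $x_e>x_{e+1}$, lowering $x_1,\dots,x_e$ by one gives a sublattice $L'$. We say that $L'$ arises by \emph{removing the layer} $E=\langle\mathbf f_1(0),\dots,\mathbf f_e(0)\rangle$, and we mark its invariants by a prime.

\begin{lem}\label{layer}
One has $v(\Pi_i)-v'(\Pi_i)\le\dim(E\cap\Pi_i)$, and hence $\lambda_i-\lambda_i'\le\mu_i(E)$.
\end{lem}

\begin{proof}
A vector of $L$ of degree at most $x_{e+1}$ lies in $L'$. One of larger degree has its leading coefficient in $E$. A Smith basis of $L\cap(\Pi_i)_K$ has independent leading coefficients, so at most $\dim(E\cap\Pi_i)$ of its members lie outside $L'$. Since $\zeta L\subset L'$, the first claim follows. The second uses $\tau-\tau'=\min(e,a)$ and $v(V)-v'(V)=e$.
\end{proof}

\section{Proof of the Main Theorem}

We first prove an inequality for all lattices. It then yields both the local and the global estimate needed for \eqref{smt}.

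\subsection{Notation and conventions}\label{conv}

We may assume $q>\Gamma$. Call $R\subset Q$ \emph{concurrent} if the $A_i$, $i\in R$, share a point of $G$. Let $\rank R$ be the rank of $\{A_i^*\}_{i\in R}$. Fix $\iota\in\{0,1\}$ and define the \emph{excess}
\[
\xi(R)=|R|-\iota\rank R .
\]
It is nondecreasing and supermodular: $\xi(R)+\xi(R')\le\xi(R\cup R')+\xi(R\cap R')$. Let $h$ and $\gamma$ satisfy
\begin{equation}\label{data}
\xi(R)\le h\ \text{ for all concurrent }R,\qquad\gamma=\Gamma-\iota\fn\ge h .
\end{equation}
Subsections \ref{sflag}, \ref{sapriori}, \ref{svan} and \ref{send} use only \eqref{data} and are valid for all $0\le k<n$.

For part (b) take $\iota=0$ and $h=\fm$. For part (a) take $\iota=1$ and $h=\fN-\fn$. In that case every $R$ of rank less than $\fn$ has $\xi(R)\le h$, because it extends without change of excess to a set of rank $\fn-1$, which has at most $\fN-1$ elements. The sets $Q_p$ and $Q^H$ have ranks at most $\binom n{k+1}$ and $\binom nk$, so $\sigma\le2h+\fn=2\fN-\fn$.

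In both parts,
\begin{equation}\label{pH}
\gamma\ge\tfrac32h,\qquad\xi(Q_p\cup Q^H)\le\gamma\quad\text{for all }p,H .
\end{equation}
Indeed, if $p\subset H$, the union is concurrent at any $P\in G$ with $p\subset P\subset H$. Otherwise it has at most $\sigma$ elements, and its excess is at most $\max(h,\sigma-\iota\fn)$.

\subsection{An extremal flag}\label{sflag}

By an \emph{order} we mean a total order $\prec$ on $\mathcal S$ refining the partial order. Given a complete flag, put $Q_{\succ I}=\{i:J_i\succ I\}$, define $Q_{\succeq I}$ likewise, and set
\[
w_\prec(I)=\xi(Q_{\succeq I})-\xi(Q_{\succ I})\quad(I\ne I_0),\qquad w_\prec(I_0)=h-\xi(Q_{\succ I_0}).
\]
Since $Q_{\succ I_0}$ is concurrent at $V_a$, these weights are nonnegative. Their sum is $h$. To any weights $w$ of sum $h$ we attach the vector
\[
Y(w)=(\gamma-h)\mathbf 1_{I_0}+\sum_Iw(I)\mathbf 1_I\in\mathbb R^m .
\]
For $\eta_1\le\dots\le\eta_m$, an \emph{$\eta$-order} is an order along which $\eta_I$ is nondecreasing. The indices $s$ with $\eta_s<\eta_{s+1}$ are the \emph{breaks}. They cut $[m]$ into \emph{blocks}.

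\begin{lem}\label{flag}
Let $\rho:\mathbb R\to\mathbb R$ be continuous, nondecreasing and onto. There are $\eta_1\le\dots\le\eta_m$ and a partial flag $(V_s)$, indexed by the breaks, with the following property. For each complete flag extending $(V_s)$, some convex combination $w$ of the weights $w_\prec$ of $\eta$-orders satisfies
\[
\Sigma_l:=\sum_{j\le l}(Y_j-\rho_j)\ge0\qquad(1\le l\le m),
\]
with equality at the breaks and at $l=m$. Here $Y=Y(w)$ and $\rho_j=\rho(\eta_j)$.
\end{lem}

\begin{proof}
For a complete flag and a nondecreasing $\eta$, put
\[
\Phi=\gamma\eta_{I_0}+\int_{\eta_{I_0}}^\infty\xi(\{i:\eta_{J_i}>t\})\,dt .
\]
Then $\Phi=Y(w_\prec)\cdot\eta$ for every $\eta$-order. As the flag varies we get only finitely many functions of $\eta$, all continuous and of linear growth. Hence $\Phi-\sum_l\int_0^{\eta_l}\rho$ attains a maximum. Take $\eta$ and $(V_s)$ from a maximizer. By \eqref{Ji}, every complete flag extending $(V_s)$ is again a maximizer. Fix one.

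Let $\mathcal C$ be the cone of vectors that are nondecreasing on each block, and let $z\in\mathcal C$. For small $t>0$ the vector $\eta+tz$ is nondecreasing, and one $\eta$-order $\prec$ is an $(\eta+tz)$-order for all such $t$. Maximality gives $(Y(w_\prec)-(\rho_l))\cdot z\le0$. By the separation theorem, the convex hull of the vectors $Y(w_\prec)-(\rho_l)$ meets the polar cone of $\mathcal C$. This provides $w$. Now test against $-\mathbf 1_{[l]}$, and also against $\mathbf 1_{[l]}$ when $l$ ends a block.
\end{proof}

Thus $\rho_l$ is the average of $Y$ over the block of $l$. Put $c_l=\rho_l+\iota\binom nk$, $c_0=0$ and $V_0=0$. Then $0\le c_1\le\dots\le c_m$ and $\sum c_l=a\Gamma$.

A lattice $L$ induces a lattice in each graded piece of $(V_s)$. List their exponents as $y_1,\dots,y_m$, nonincreasing in each block. Since $u(V_s)=y_{s+1}+\dots+y_m$, we can define
\begin{align}
\Theta(L)&=\Gamma\tau-\sum_lc_ly_l-\sum_i\lambda_i\notag\\
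&=\sum_iu(\Pi_i)-(q-\Gamma)\tau-\sum_s(c_{s+1}-c_s)\,u(V_s),\label{theta}
\end{align}
where $s$ runs over $0$ and the breaks. Note that $\Theta(\zeta L)=\Theta(L)$ and $\Theta(V_\OO)=0$. Our goal is $\Theta\ge0$.

\subsection{An a priori estimate}\label{sapriori}

Fix $L$. Lifting Smith bases of the graded pieces gives a basis $\bv_l$ of $V_\OO$ and a basis $\be_l$ of $L$, both adapted to $(V_s)$, such that
\begin{equation}\label{normal}
\be_l\equiv\zeta^{-y_l}\bv_l\pmod{(V_s)_K},
\end{equation}
where $s$ is the last break below $l$, or $0$. We use the complete flag of the vectors $\bv_l(0)$, together with the $J_i$, $w$, $Y$ and $\Sigma_l$ attached to it. Put
\[
\Omega=\sum_l(Y_l-\rho_l)y_l=\sum_{l<m}\Sigma_l\,(y_l-y_{l+1}).
\]
Every term of the last sum is nonnegative. Define the \emph{gaps} by $g(I_0)=0$ and
\[
g(I)=\big(y_I-\max\{\deg\be_J:\ J<I\text{ or }\eta_J<\eta_I\}\big)^+ .
\]
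By \eqref{normal}, $\be_I$ is a combination of the $\bv_J$ with $J\le I$, and $\bv_I$ has coefficient $\zeta^{-y_I}$. Hence $\deg\be_I\ge y_I$, with equality for $I_0$, and
\begin{equation}\label{gap}
g(I)\le(y_I-y_J)^+\qquad(J<I).
\end{equation}

\begin{pro}\label{apriori}
One has $\ \Theta(L)\ge(\gamma-h)(\tau-y_{I_0})+\Omega-\sum_Iw(I)g(I)$.
\end{pro}

\begin{proof}
Expand $\be_{J_i}$ using \eqref{normal}. Each term other than $\zeta^{-y_{J_i}}\bv_{J_i}$ has, for some break $s$, more than $|J_i\cap[s]|$ factors in $(V_s)_K$. By \eqref{Ji} it is killed by $A_i^*$. Therefore $u(\Pi_i)\ge y_{J_i}$.

The leading coefficient of $\be_I$ defines a point $P_I\in G$. This point lies on $A_i$ if $u(\Pi_i)<\deg\be_I$. It also lies on $A_i$ if $J_i\not\le I$, being a combination of the $\bv_J(0)$ with $J\le I$.

For integers $t\le\tau$ let $R_t=\{i:u(\Pi_i)<t\}$, so that $\sum\lambda_i=\sum_t|R_t|$. The forms indexed by $R_t$ vanish on $\mathbf f_I(0)$ whenever $x_I\ge t$. Hence
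\begin{equation}\label{rk}
\sum_t\rank R_t\le\sum_I(\tau-x_I)=\fn\tau-\binom nk\sum_ly_l .
\end{equation}

To bound the excess, fix an $\eta$-order and a level $t$. Let $I$ be the first element with $\deg\be_I\ge t$, and put $T=Q_{\succ I}$. For $J\succ I$, supermodularity and monotonicity give
\[
\xi(R_t\cap Q_{\succeq J})-\xi(R_t\cap Q_{\succ J})\le w_\prec(J).
\]
The left side vanishes unless $y_J<t$, because $u(\Pi_i)\ge y_{J_i}$. So
\[
\xi(R_t\cap T)\le\sum_{J\succ I,\ y_J<t}w_\prec(J).
\]
If $I=I_0$, then $y_{I_0}\ge t$ and $R_t\subset T$. If $I\ne I_0$, we use that $R_t\cup T$ is concurrent at $P_I$:
\[
\xi(R_t)-\xi(R_t\cap T)\le h-\xi(T)=\sum_{J\preceq I}w_\prec(J).
\]
Every $J\prec I$ has $y_J<t$. Thus $\xi(R_t)$ is at most $\sum_{y_J<t}w_\prec(J)$, plus an extra term $w_\prec(I)$ when $I\ne I_0$ and $y_I\ge t$. A given $I$ contributes the extra term at no more than $g(I)$ levels. Summing over $t$ and averaging over the orders, we get
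\[
\sum_t\xi(R_t)\le\sum_Iw(I)\big(\tau-y_I+g(I)\big).
\]
Together with \eqref{rk}, this is the assertion.
\end{proof}

\subsection{The factor $3/2$}

Choose $\rho$ with $\rho(\eta)+\rho(-\eta)=\gamma$, of slope one except on two intervals of length $mh$, on which it equals $h/2$ and $\gamma-h/2$.

\begin{pro}\label{pos}
If $a,b\ge2$ and \eqref{pH} holds, then $\Theta(L)\ge0$ for every lattice $L$.
\end{pro}

\begin{proof}
Take a counterexample with $x_1-x_m$ minimal. Put $\kappa=\max_Iy_I-y_{I_0}\le\tau-y_{I_0}$. By \eqref{gap}, each gap is at most $\kappa$.

\smallskip\noindent\emph{Step 1: one index set carries most of the weight.}
For distinct $I,J$ we claim that $g(I)+g(J)\le\kappa$. We may assume that both gaps are positive and that $I\not\le J$. Let $I\wedge J$ and $I\vee J$ be the termwise minimum and maximum. Then
\[
g(I)+g(J)\le(y_I-y_{I\wedge J})+(y_J-y_{I_0})=y_{I\vee J}-y_{I_0}\le\kappa .
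\]
Let $g=g(I_1)$ be the largest gap, $\ell=w(I_1)$ and $\epsilon=\ell-h/2$. As $\gamma-h\ge h/2$, Proposition~\ref{apriori} forces $g>\kappa/2$. Moreover $\sum w(I)g(I)\le\ell g+(h-\ell)(\kappa-g)$, so the same proposition gives
\begin{equation}\label{bad}
0\le\Omega<\epsilon\,(2g-\kappa).
\end{equation}
In particular $\epsilon>0$.

Pick $i\in I_0\setminus I_1$ and $j\in I_1\setminus I_0$. If $|I_1\setminus I_0|\ge2$, then both $I_0-i+j$ and $I_1-j+i$ lie strictly below $I_1$. Adding the two instances of \eqref{gap} would give $2g\le y_{I_1}-y_{I_0}\le\kappa$. Hence $I_1=I_0-i+j$.

\smallskip\noindent\emph{Step 2: $(i,j)$ is $(a,m)$ or $(1,a+1)$.}
Since $\Sigma_{l\pm1}\ge0$ and $\rho_l\le\rho_{l+1}$, we have $2\Sigma_l\ge Y_l-Y_{l+1}$. The definition of $Y$ gives
\begin{gather*}
Y_i\le\gamma-\ell,\qquad Y_l\ge\gamma-h+\ell\quad(l\le a,\ l\ne i),\\
Y_j\ge\ell,\qquad Y_l\le h-\ell\quad(l>a,\ l\ne j).
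\end{gather*}
If $i>1$ and $j<m$, then $\Sigma_{i-1},\Sigma_j\ge\epsilon$, while
\[
\kappa\ge y_j+y_{j+1}-y_i-y_{i-1}\ge2g-(y_j-y_{j+1})-(y_{i-1}-y_i).
\]
If $i<a$ and $j>a+1$, then $\Sigma_a\ge\epsilon$, while \eqref{gap} gives
\[
2g\le(y_j-y_{a+1})+(y_a-y_i)\le\kappa+(y_a-y_{a+1}).
\]
Both cases contradict \eqref{bad}. As $a,b\ge2$, only the two stated pairs remain.

Duality exchanges these pairs. Namely, pass to $V^*$, the subspaces $\Pi_i^\perp$, the dual lattice and the dual bases in reverse order. Then $a$ and $b$ are interchanged, and $I$ becomes $\{m+1-l:l\notin I\}$. With $l^*=m+1-l$, the numbers $y_l,\eta_l,Y_l,\rho_l,c_l$ become $-y_{l^*}$, $-\eta_{l^*}$, $\gamma-Y_{l^*}$, $\gamma-\rho_{l^*}$, $\Gamma-c_{l^*}$. Each of $\tau$, $u(\Pi_i)$, $y_I$, $\deg\be_I$ drops by $v(V)$. So $\xi$, $w$, the gaps, $\kappa$, $\Omega$, $\Theta$, $x_1-x_m$ and \eqref{pH} are unchanged. We may therefore assume $I_1=[a-1]\cup\{m\}$.

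\smallskip\noindent\emph{Step 3: computing $\rho_m$.}
From $0<g\le y_m-y_{m-1}$ we see that $m-1$ is a break. Put $H=V_{m-1}$. Then $\rho_m=Y_m\in[\ell,h]$. For $l<a$ we have $Y_l\ge h+\epsilon\ge\rho_l+\epsilon$, whence
\begin{equation}\label{first}
\Sigma_l\ge\epsilon\qquad(1\le l<a).
\end{equation}
So the first block contains $[a]$.

We claim that $\eta_J<\eta_I$ whenever $m\in I$ and $m\notin J$. This is clear if $m-1$ is the only break. Otherwise $\rho_{m-1}$ is an average of numbers $Y_l$ with $a<l<m$, so $0\le\rho_1\le\rho_{m-1}<h/2<\rho_m$. By the choice of $\rho$, we get $\eta_{m-1}-\eta_1<h/2$ and $\eta_m-\eta_{m-1}>mh$, and the claim follows.

Thus the sets containing $m$ come last in every $\eta$-order. Since $m\in J_i$ means $\Pi_i\subset H$, we obtain $\rho_m=Y_m=\xi(Q^H)$.

\smallskip\noindent\emph{Step 4: conclusion.}
Suppose first that $\deg\be_m>\deg\be_l$ for all $l<m$. The vectors of $L$ of degree less than $x_1$ then form the lattice $L'$ spanned by $\be_1,\dots,\be_{m-1},\zeta\be_m$. It arises by removing a one-dimensional layer $p$, and $L'\cap H_K=L\cap H_K$. Put $R=Q_p\setminus Q^H$. Lemma~\ref{layer}, the bound $\rank R\le\binom n{k+1}$ and \eqref{pH} give
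\[
\Theta(L)-\Theta(L')\ge\Gamma-c_m-|R|\ge\gamma-\xi(Q^H)-\xi(R)\ge0 .
\]
This contradicts minimality.

Hence $\deg\be_l\ge\deg\be_m\ge y_m$ for some $l<m$. The leading coefficient of $\be_l$ is independent of some $a-1$ of the vectors $\bv_1(0),\dots,\bv_a(0)$. As $[a]$ lies in the first block, this yields $J\not\ni m$ with $\deg\be_J\ge y_m+y_{I_0}-y_1$. Since $\eta_J<\eta_{I_1}$, we get $g\le y_1-y_a$. By \eqref{first}, $\Omega\ge\epsilon g\ge\epsilon(2g-\kappa)$, contrary to \eqref{bad}.
\end{proof}

\subsection{A vanishing order estimate}\label{svan}

\begin{pro}\label{van}
If $\Theta\ge0$ on all lattices, then at every point of $\C$,
\[
\sum_i\ord W_{\Pi_i}-(q-\Gamma)\mathcal D_k-\sum_s(c_{s+1}-c_s)\ord W_{V_s}
\le\sum_i\min\{d,\ \ord W_{\Pi_i}-\mathcal D_k\}.
\]
\end{pro}

\begin{proof}
Following Fujimoto, choose a basis $\bv_l$ of $V$ in which the coordinates of $\widetilde f$ vanish at the given point to orders $l-1+o_l$, where $0=o_1\le\dots\le o_m$. For $J=\{j_1<\dots<j_c\}$ put $\mathsf w(J)=\sum_l(j_l-l)\in[0,c(m-c)]$. The Wronskian of the coordinates indexed by $J$ has order $o_J+\mathsf w(J)$, which increases strictly with $J$. By the Cauchy--Binet formula,
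\[
\ord W_E=o_{J(E)}+\mathsf w(J(E)),\qquad\mathcal D_k=o_{I_0}.
\]
The lattice $\bigoplus\OO\zeta^{o_l}\bv_l$ has $u(E)=-o_{J(E)}$ and $\tau=-o_{I_0}$. By \eqref{theta}, the left side of the assertion is therefore at most $\sum_i\mathsf w(J_i)$. Finally, $\mathsf w(J_i)\le d$ and $\mathsf w(J_i)\le\ord W_{\Pi_i}-\mathcal D_k$.
\end{proof}

\subsection{End of the proof of the Main Theorem}\label{send}

By Proposition~\ref{pos}, it remains to prove the following.

\begin{pro}\label{transfer}
If $\Theta\ge0$ on all lattices, then \eqref{smt} holds.
\end{pro}

\begin{proof}
For a basis $\be$ of $V$, let $\|E\|_\be$ be the Euclidean norm of $(\omega_E(\be_I))_I$, and $\|\Lambda^a\be\|$ that of $(\be_I)_{I\in\mathcal S}$. We claim that
\[
\Psi(\be)=\sum_i\log\|\Pi_i\|_\be-(q-\Gamma)\log\|\Lambda^a\be\|-\sum_s(c_{s+1}-c_s)\log\|V_s\|_\be
\]
is bounded below on $GL_m(\C)$. The vectors involved are polynomial in $\be$ and nowhere zero. By Hironaka's theorem~\cite{Hi}, $GL_m(\C)$ has a smooth compactification with simple normal crossing boundary to which their projectivizations extend. Near a boundary point, each vector is a Laurent monomial in the boundary coordinates $z_j$ times a nonvanishing holomorphic vector. So, by \eqref{theta},
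\[
\Psi=-\sum_j\Theta(L_j)\log|z_j|+O(1),
\]
where $L_j$ is the lattice given by a disc transverse to $\{z_j=0\}$ at a general point. The claim follows by compactness.

Now take $\be_l=f_0\cdot(\widetilde f/f_0)^{(l-1)}$, which is a basis outside a discrete subset of $\C$. We have $\|\Lambda^a\be\|\ge\|\widetilde F_k\|$ and $\|V_s\|_\be\ge|W_{V_s}|$. By \eqref{ldl}, the mean of $\log(\|\Pi_i\|_\be/|W_{\Pi_i}|)$ over $|z|=r$ is $S_{F_k}(r)$. Integrating $\Psi$ and applying Jensen's formula gives
\[
(q-\Gamma)\big(T_{F_k}(r)+N(r,\mathcal D_k)\big)+\sum_s(c_{s+1}-c_s)N\big(r,(W_{V_s})_0\big)
\le\sum_iN\big(r,(W_{\Pi_i})_0\big)+S_{F_k}(r).
\]
Proposition~\ref{van} turns this into \eqref{smt}.
\end{proof}

\section{Proof of the inequality in Theorem~\ref{thm1}}

\subsection{Notation and conventions}\label{conv4}

Regard $f$ as a nondegenerate curve in $\PP(V)$, where $V\subset\C^{N+1}$, and restrict the forms $A_i^*$ to $V$. Again assume $q>\Gamma$. Put
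\begin{gather*}
\fN=\binom{N+1}a,\qquad\nu=N-n,\qquad B=b+\nu,\qquad
\alpha=\binom Na,\qquad\beta=\fN-\binom na,\\
X=\Delta_0-\Delta_1=\alpha+\beta-\fN,\qquad Z=\Delta_0-\Delta_{m_1}-\Delta_{m_2},\qquad D=\Delta_{m_1}-\Delta_{m_1+1}.
\end{gather*}
Thus $\Gamma=\fN+\max(X,Z/b)\ge\alpha+\beta$. The cases $k=0$ and $\nu=0$ are the theorems of Nochka and Fujimoto, so let $a\ge2$ and $\nu\ge1$.

The letter $C$ runs over the $\fN$ subsets of $[N+1]$ with $B$ elements. The \emph{trace} of $C$ is $|C\cap[m]|\ge b$. Let $\pi_t=\binom\nu{t-b}\binom{m-1}{t-1}$ be the number of $C$ of trace $t$ containing a given element of $[m]$. There are $m\pi_t/t$ sets of trace $t$, and
\[
\alpha=\sum_{t\ge b}\pi_t,\qquad X=\sum_{t>b}\pi_t,\qquad\pi_{b+1}=\frac{a\nu}b\,\pi_b,\qquad
\Delta_e=\sum_{t>b}\binom\nu{t-b}\binom{m-e}t .
\]
So $\Delta_e$ counts the sets of trace greater than $b$ that avoid $[e]$, and it is convex in $e$. For $e=m_1,m_2$ we have $\binom{e-1}{t-1}\le2^{1-t}\binom{m-1}{t-1}$. Hence
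\begin{equation}\label{DZ}
D\le\sum_{t>b}2^{1-t}\pi_t,\qquad Z\ge\sum_{t>b}(1-2^{1-t})\frac{m\pi_t}t .
\end{equation}

\subsection{Counting estimates}

Given one or two subspaces of $V$, choose a basis of $\C^{N+1}$ in which they are coordinate subspaces and $V$ corresponds to $[m]$. We identify them with their index sets. Put $R_j(E)=\{i:\mu_i(E)\ge j\}$ and $\mu_C(E)=\min(b,|C\cap E|)$.

\begin{lem}\label{count}
Let $E,E_0\subset V$ have dimensions $e,e_0$, and put $\phi^*(E)=\phi(E)+\fN-1-|R_1(E)|$.
\begin{itemize}
\item[\rm(i)] If $1\le e\le a$, then $\phi(E)\le\sum_C\mu_C(E)\le e\alpha$ and $\phi^*(E)\le e\alpha+(a-e)X$.
\item[\rm(ii)] If $a\le e<m$, then $\phi(E)\le(m-e)\beta$ and $\phi^*(E)\le(m-e)\beta+(e-a)X$.
\item[\rm(iii)] If $e,e_0\le a$, then
\[
\sum_i\min\{b+1,\ \mu_i(E)+\mu_i(E_0)\}\le b\Gamma+(e+e_0-m)(\pi_b+D).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $P_C$ be the coordinate $a$-plane complementary to $C$. By general position, at most $\fN-t$ of the hyperplanes pass through $t\ge1$ given points $P_C$. We also use
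\[
X=\binom Na-\binom na\ge\binom{N-1}{a-1}=\binom{N-1}{B-1}.
\]

(i) If $\mu_i(E)>|C\cap E|$, then $\Pi_i$ meets $P_C$. Hence $|R_j(E)|\le\#\{C:|C\cap E|\ge j\}$ for $j\ge1$. Summing over $1\le j\le b$ gives the first claim. Summing over $j\ge2$ gives
\[
\phi^*(E)-e\alpha\le\binom{N+1-e}B-1=\sum_{j=1}^{a-e}\binom{B+j-1}{B-1}\le(a-e)X .
\]

(ii) If $\mu_i(E)\ge j$, then $A_i^*$ kills each coordinate plane $I\in\mathcal S$ with $|I\setminus E|<j$. Hence $|R_j(E)|\le\fN-\#\{I\in\mathcal S:|I\setminus E|<j\}$. Summing over $1\le j\le m-e$ gives the first claim. Omitting $j=1$ gives
\[
\phi^*(E)-(m-e)\beta\le\binom ea-1=\sum_{j=1}^{e-a}\binom{a+j-1}{a-1}\le(e-a)X .
\]

(iii) The left side equals $\sum_{j=1}^{b+1}|R_j(E)\cup R_{b+2-j}(E_0)|$. The hyperplanes in the $j$-th union contain every $P_C$ with $\mu_C(E)<j$ and $\mu_C(E_0)<b+2-j$. Such a $C$ exists: take one of trace $b$ containing $b+1-j$ elements of $[m]\setminus E$ and $j-1$ elements of $[m]\setminus E_0$. So the left side is at most $\sum_C\min\{b+1,\mu_C(E)+\mu_C(E_0)\}$.

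The sets of trace $b$ contribute at most $(e+e_0)\pi_b=b\fn+(e+e_0-m)\pi_b$. The others contribute at most $(b+1)\Delta_0-\Delta_e-\Delta_{e_0}$. By convexity,
\[
\Delta_e+\Delta_{e_0}\ge\Delta_{m_1}+\Delta_{m_2}-(e+e_0-m)D .
\]
Since $\fn+\Delta_0=\fN$ and $b\fN+Z\le b\Gamma$, the claim follows.
\end{proof}

In particular $\sigma\le\alpha+\beta=\fN+X$. If $a\le b$, then $\Delta_0=\sum_{t>b}m\pi_t/t\le2X$, so also $(3\fN-\fn)/2\le\fN+X$. In this case the inequality follows from part (a) of the Main Theorem.

\subsection{The case $a>b$}

We use the construction of Section~3 with $\iota=0$, $h=\fN-1$, $\gamma=\Gamma$ and $\rho(\eta)=\eta$. By Proposition~\ref{transfer}, it suffices to prove $\Theta\ge0$. Now $w(I)=\#\{i:J_i=I\}$ for $I\ne I_0$, so \eqref{Ji} gives
\begin{equation}\label{lin}
\Sigma_l=\Gamma\min(l,a)-\phi(V_l)-(c_1+\dots+c_l).
\end{equation}
Take a counterexample $L$ with $x_1-x_m$ minimal and, subject to this, with $\sum(x_l-x_m)$ minimal. Removing a layer $E$ of dimension $e$ lowers $\sum y_l$ by $e$, and lowers the sum over each block by at most its size. Lemma~\ref{layer} and minimality show that every layer of $L$ satisfies
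\begin{equation}\label{remove}
\phi(E)>\Gamma\min(e,a)-(c_{m-e+1}+\dots+c_m).
\end{equation}

\smallskip\noindent\emph{Case 1: there is no break.}
All $c_l$ are equal, and $\Sigma_e\ge0$ for every complete flag. By \eqref{lin} and \eqref{remove}, $L$ has no layer. So $L$ is a multiple of $V_\OO$ and $\Theta(L)=0$, a contradiction.

\smallskip
If the first break $s$ satisfies $s\le a$, then $\Sigma_s=0$ and Lemma~\ref{count}(i) give $c_1\ge\Gamma-\alpha\ge\beta$. If the last break is at least $a$, part (ii) similarly gives $c_m\le\beta$. Since $c_1<c_m$ as soon as there is a break, only two cases remain.

\smallskip\noindent\emph{Case 2: all breaks exceed $a$, and $c_m\le\beta\le\Gamma-\alpha$.}
By \eqref{remove} and Lemma~\ref{count}(i), there is no layer of dimension at most $a$. After scaling, $x_1=\dots=x_{a+1}=0$. Then $\tau=0$ and all $y_l\le0$. The module $V_\OO/L$, and hence each of its submodules, needs fewer than $b$ generators. The first block has more than $b$ elements, so $y_1=0$.

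For $I\ne I_0$, let $i$ be the least index outside $I$. By \eqref{gap}, $g(I)\le-y_i=\sum_{l<i}(y_l-y_{l+1})$. The sets $I\supset[l]$ have total weight $h-|R_1(V_l)|$, and $\Sigma_l\ge l\alpha-\phi(V_l)$ by \eqref{lin}. As $\gamma-h\ge X$, Proposition~\ref{apriori} and Lemma~\ref{count}(i) give the contradiction
\[
\Theta(L)\ge\sum_{l<a}\big((a-l)X+l\alpha-\phi^*(V_l)\big)(y_l-y_{l+1})\ge0 .
\]

\smallskip\noindent\emph{Case 3: all breaks are less than $a$, and $c_1\ge\Gamma-\alpha\ge\beta$.}
By \eqref{remove} and Lemma~\ref{count}(ii), there is no layer of dimension at least $a$. After scaling, $x_a=\dots=x_m=0$. Then $L\supset V_\OO$, all $y_l\ge0$, and $\tau=\sum y_l$. Also $\lambda_i=v(\Pi_i)$.

Suppose $y_m=0$. For $I\ne I_0$, \eqref{gap} gives $g(I)\le y_{\max I}=\sum_{\max I\le l<m}(y_l-y_{l+1})$. The sets $I\subset[l]$ have total weight $h-|R_1(V_l)|$, and $\Sigma_l\ge(m-l)\beta-\phi(V_l)$. As before,
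\[
\Theta(L)\ge\sum_{a<l<m}\big((l-a)X+(m-l)\beta-\phi^*(V_l)\big)(y_l-y_{l+1})\ge0 .
\]
Hence $y_m\ge1$. Let $e_0$ be the last break, and put $E_0=V_{e_0}$, $e'=m-e_0$ and $\theta=\Gamma-c_m$. From $\Sigma_{e_0}=0$ we get
\begin{equation}\label{slope}
\theta e'=b\Gamma-\phi(E_0).
\end{equation}
Let $e<a$ be the number of positive exponents of $L$. The image of $L$ in $(V/E_0)_K$ contains $\zeta^{-1}(V/E_0)_\OO$, so $e\ge e'$.

We compare $L$ with two smaller lattices. The first is $L'=\zeta L+V_\OO$, obtained by removing a layer $E$ of dimension $e$. Put $s_i=\mu_i(E)+\mu_i(E_0)\le2b$. By \eqref{remove} and \eqref{slope},
\begin{equation}\label{one}
\phi(E)>\theta e,\qquad\text{that is,}\qquad\sum_is_i>b\Gamma+\theta(e-e').
\end{equation}
The second is $L''=\zeta L+(L\cap(E_0)_K)$. As $y_m\ge1$, we have $V_\OO\subset L'\subset L''\subsetneq L$. Passing from $L$ to $L''$ lowers each $y_l$ of the last block by one and keeps the others. It lowers $\lambda_i$ by at most $\mu_i(E)$, since $L'\subset L''$. It also lowers $\lambda_i$ by at most $b-\mu_i(E_0)$, since $L''$ contains $\zeta L$ and $L\cap(E_0)_K$. Minimality and \eqref{slope} give
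\begin{equation}\label{two}
0>\Theta(L)-\Theta(L'')\ge\theta e'-\sum_i\min\{\mu_i(E),b-\mu_i(E_0)\}=b\Gamma-\sum_i\min(b,s_i).
\end{equation}
For integers $0\le s\le2b$ one has $s+(b-1)\min(b,s)\le b\min(b+1,s)$. Combining this with \eqref{one}, \eqref{two} and Lemma~\ref{count}(iii), we find $\theta(e-e')<b(e-e')(\pi_b+D)$. Hence
\begin{equation}\label{small}
\theta<b(\pi_b+D).
\end{equation}

It remains to bound $\theta$ from below. For any $\chi_t\in[0,1]$, \eqref{slope} and Lemma~\ref{count}(i) give
\[
\theta e'-b(\Gamma-\fN)\ge\sum_C(b-|C\cap E_0|)^+\ge\sum_{t\ge b}\chi_t\pi_t\Big(e'-\frac{m(t-b)}t\Big).
\]
Therefore
\begin{equation}\label{knap}
\theta\ge\sum_t\chi_t\pi_t\qquad\text{whenever}\qquad\sum_t\chi_t\pi_t\frac{m(t-b)}t\le b(\Gamma-\fN).
\end{equation}
We distinguish three subcases.

\emph{Suppose $a\le2^b$.} We have $\sum_t\pi_tm(t-b)/t=m\alpha-b\fN=\alpha a\nu/B$ and $b\Gamma=\sum(\Gamma-c_l)\le m\alpha$. So we may take every $\chi_t$ equal to $b(\Gamma-\fN)/(m\alpha-b\fN)$. This gives
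\[
\theta\ge\frac{bBX}{a\nu}=\frac{b^2X}{a\nu}+\frac{bX}a\ge b\pi_b+bD,
\]
because $X\ge\pi_{b+1}$ and $D\le2^{-b}X$ by \eqref{DZ}. This contradicts \eqref{small}.

\emph{Suppose $a>2^b$ and $\nu\ge2$.} By \eqref{DZ}, we may take $\chi_b=1$ and $\chi_t=(1-2^{1-t})/(t-b)$ for $t>b$ in \eqref{knap}. Since $2^{t-1}-1\ge\binom t2\ge b(t-b)$, we have $\chi_t\ge b2^{1-t}$ for $t>b$. Use \eqref{DZ} again and keep only the terms $t=b$ and $t=b+1$:
\[
\theta-bD\ge\pi_b+\frac{2^b-1-b}{2^b}\cdot\frac{a\nu}b\,\pi_b\ge\pi_b+\binom b2\frac2b\,\pi_b=b\pi_b .
\]
This also contradicts \eqref{small}.

\emph{Suppose $\nu=1$.} Then $\sum_C\mu_C(E)=\psi(e)$, where $\psi(e)=e\alpha-\binom e{b+1}$, and $\psi(e)/e$ is nonincreasing. By convexity of $\Delta$,
\[
\psi(e_0)+\psi(e')=b\fN+\Delta_0-\Delta_{e'}-\Delta_{e_0}\le b\fN+Z\le b\Gamma .
\]
So \eqref{slope} gives $\theta e'\ge\psi(e')$. As $e\ge e'$, we get $\theta e\ge\psi(e)\ge\phi(E)$, contrary to \eqref{one}.

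Thus $\Theta\ge0$, and the inequality of Theorem~\ref{thm1} is proved.\qed

\section{Some applications and examples}

\subsection{A defect relation and a ramification theorem}

\begin{cor}
In the setting of either theorem, $\sum_i\delta^{[d]}(A_i)\le\Gamma$. If $F_k$ meets each $A_i$ only with multiplicity at least $n_i$, then $\sum_i(1-d/n_i)\le\Gamma$.
\end{cor}

\begin{proof}
Divide \eqref{smt} by $T_{F_k}(r)$ and let $r\to\infty$ outside the exceptional set. For the second claim, the First Main Theorem gives $N^{[d]}_{F_k}(r,A_i)\le(d/n_i)T_{F_k}(r)+O(1)$.
\end{proof}

\subsection{Sharpness}

\begin{lem}\label{curve}
Let $V=E\oplus E'$, with dimensions $e,e'\ge1$, and put $s=\min(a,b,e,e')$. In adapted coordinates, let
\[
f=[1:z:\dots:z^{e-1}:\exp z:z\exp z:\dots:z^{e'-1}\exp z].
\]
Then $\delta(A_i)\ge(\mu_i(E)+\mu_i(E'))/s$ for every decomposable hyperplane $A_i$.
\end{lem}

\begin{proof}
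We have $\widetilde F_k=\sum_j\exp(jz)U_j(z)$, where $U_j$ is a nonzero polynomial with values in $\Lambda^{a-j}E\otimes\Lambda^jE'$. The index $j$ takes the $s+1$ values from $a-\min(a,e)$ to $\min(a,e')$. So $\mathcal D_k$ is finite and $T_{F_k}(r)=sr/\pi+O(\log r)$. The form $A_i^*$ kills the first $\mu_i(E)$ and the last $\mu_i(E')$ terms. By Jensen's formula, $N_{F_k}(r,A_i)\le(s-\mu_i(E)-\mu_i(E'))r/\pi+O(\log r)$.
\end{proof}

\noindent\emph{The term $\sigma$.} Take $V=p\oplus H$. Every member of $Q_p\cup Q^H$ then has defect $1$. So every family admits total defect at least $\sigma$.

\medskip\noindent\emph{The term $(3\fN-\fn)/2$.} Let $a,b\ge2$, $e'=2$ and $h=\fN-\fn$. For $j=0,1,2$, let $\Lambda_j=\Lambda^{a-j}E^*\otimes\Lambda^jE'^*$, of dimension $d_j$. Choose general decomposable forms in two groups. The first has $d_0+h$ forms in $\Lambda_0$. The second has $d_1$ forms in $\Lambda_1$, $d_2$ in $\Lambda_2$ and $h$ in $\Lambda_1\oplus\Lambda_2$.

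Any $d_0$ forms of the first group are independent, and so are any $d_1+d_2$ of the second. Hence any $\fN$ of the $\fN+h$ forms span. By Lemma~\ref{curve}, the last $h$ forms have defect at least $1/2$ and the others have defect $1$. The total is at least $(3\fN-\fn)/2$.

A dependent subset of the second group spans $\Lambda_1\oplus\Lambda_2$, whose zero set on $G$ is $\{P\subset E\}$. Such a subset therefore lies in no $Q_p$ and no $Q^H$. So the excess of these sets comes from the first group, and $\xi(Q_p)+\xi(Q^H)\le h$ for $p\not\subset H$. Hence $\sigma\le\fN$. These families satisfy (b) with $\fm=\fN-1$, so the factor $3/2$ cannot be lowered there either.

\medskip\noindent\emph{The constant of Theorem~\ref{thm1}.} We use the notation of Subsection~\ref{conv4}, with $E,E'$ coordinate subspaces. A decomposable hyperplane is determined by its kernel, a $B$-plane in $\C^{N+1}$. Say that a $B$-plane has \emph{type} $(j,j')$ if it meets $E$ and $E'$ in dimensions at least $j$ and $j'$. For $j\le e$, $j'\le e'$ and $j+j'\le b$, these planes form an irreducible variety whose general member is transverse to $V$.

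To each coordinate $B$-plane $C$, assign either one such type that it has, or a pair of types $(j,0)$, $(0,j')$ that it has, with $j+j'=b+1$. Take a general plane for each assigned type.

The resulting family is in general position. Indeed, every coordinate $B$-plane has at least one of the two types of any pair. A subfamily containing no pair comes from distinct sets $C$. By Hall's marriage theorem, any $\fN$ members can therefore be specialized to distinct coordinate planes, so they are independent for a general choice.

First let $e=1$. Assign to each $C$ whichever of the types $(1,0)$ and $(0,b)$ it has. This gives $\alpha+\beta=\fN+X$ hyperplanes, each of defect $1$ by Lemma~\ref{curve}. If $a\le b$, this total is $\Gamma$, since $Z\le\Delta_0=\sum_{t>b}m\pi_t/t\le bX$.

Now let $a>b$ and $(e,e')=(m_1,m_2)$, so that $b\le e,e'\le a$ and $s=b$. Exactly $Z$ sets $C$ have trace greater than $b$ and meet both $E$ and $E'$. Assign a pair to each of them, and a type with $j+j'=b$ to every other $C$. By Lemma~\ref{curve}, the total defect is at least $\fN+Z/b$. This completes the proof of Theorem~\ref{thm1}.

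\subsection{Subgeneral position on the Grassmannian}

\begin{cor}\label{grass}
In part {\rm(b)} of the Main Theorem, suppose $q>\fm\ge4d-2n-2$. Then \eqref{smt} holds with $\Gamma=2\fm-2d+n+1$, and this constant is optimal.
\end{cor}

\begin{proof}
The varieties $G_p=\{P\supset p\}$ and $G^H=\{P\subset H\}$ have dimensions $d-b$ and $d-a$. All hyperplanes indexed by $Q_p$ contain $G_p$, and any $d-b$ others have a common point on it. So $|Q_p|\le\fm-d+b$, and likewise $|Q^H|\le\fm-d+a$. Thus $\sigma\le2\fm-2d+n+1$. By the assumption on $\fm$, the number $3\fm/2$ obeys the same bound.

For optimality fix $p\not\subset H$. Take $\fm-d+b$ general subspaces $\Pi_i\supset p$ and $\fm-d+a$ general subspaces $\Pi_i\subset H$. The base loci of these two systems on $G$ are the disjoint sets $G_p$ and $G^H$. A point of $G_p$ lies on at most $d-b$ members of the second system, and a point of $G^H$ on at most $d-a$ members of the first. Any other point lies on at most $d\le\fm$ hyperplanes. So (b) holds, and Lemma~\ref{curve} gives total defect $2\fm-2d+n+1$.
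\end{proof}

Some restriction on $\fm$ is necessary. In $\PP^3(\C)$, take two skew lines and three general lines meeting both. No line meets all five, so (b) holds with $\fm=d=4$. Yet Lemma~\ref{curve} gives total defect $5$, while $2\fm-2d+n+1=4$.

\begin{thebibliography}{99}
\bibitem{Ah} L.~V. Ahlfors, \emph{The theory of meromorphic curves}, Acta Soc. Sci. Fennicae, Nova Ser. A \textbf{3} (1941), no.~4.
\bibitem{Ca} H. Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933).
\bibitem{Ch} W. Chen, \emph{Defect relations for degenerate meromorphic maps}, Trans. Amer. Math. Soc. \textbf{319} (1990), 499--515.
\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.
\bibitem{Fu} H. Fujimoto, \emph{The defect relations for the derived curves of a holomorphic curve in $P^n(\mathbf C)$}, T\^ohoku Math. J. \textbf{34} (1982), 141--160.
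\bibitem{Fu93} H. Fujimoto, \emph{Value Distribution Theory of the Gauss Map of Minimal Surfaces in $\mathbf R^m$}, Vieweg, 1993.
\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.
\bibitem{HX} D.~T. Huynh and S.-Y. Xie, \emph{On the Weyl--Ahlfors theory of derived curves}, arXiv:2007.02573.
\bibitem{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.
\bibitem{No} E.~I. Nochka, \emph{On the theory of meromorphic curves}, Dokl. Akad. Nauk SSSR \textbf{269} (1983), 547--552.
\bibitem{RW1} M. Ru and Z. Wang, \emph{A birational approach to the Second Main Theorem}, arXiv:2612.29240.
\bibitem{RW2} M. Ru and Z. Wang, \emph{The Nochka--Cartan theorem for divisors on projective varieties}, arXiv:2612.27923.
\bibitem{Vo} P. Vojta, \emph{On the Nochka--Chen--Ru--Wong proof of Cartan's conjecture}, arXiv:math/0511459.
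\end{thebibliography}

\end{document}
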